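# Kibble-Zurek dynamics without a dynamical exponent in the Aubry-André-Harper model with $p$-wave superconductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the localized-critical transition of the Aubry-André-Harper chain with $p$-wave pairing for general frequency $\alpha$. First, we bound the gap on both sides in terms of the continued fraction of $2\alpha$. The gap obeys a power-law lower bound if and only if the partial quotients have bounded averages, so a finite dynamical exponent requires a frequency from a set of measure zero. Second, we treat the many-body Schrödinger evolution of the infinite chain during a linear ramp of duration $\tau$. For almost every $\alpha$ the peak defect density is $\hat\xi^{-1+o(1)}$, where $\hat\xi$ is an explicit continued-fraction denominator. In measure, this density is $\exp[-(c_*+o(1))\ln\tau/\ln\ln\tau]$ with $c_*=\pi^3/[12\,\mathrm{Cl}_2(\pi/3)]\approx2.546$, for every nonzero pairing. The proofs do not assume the adiabatic-impulse approximation.

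## I. INTRODUCTION

With $p$-wave pairing, the Aubry-André-Harper (AAH) chain has extended, critical and localized phases [1]. Tong *et al.* [2] studied the localized-critical transition numerically at the golden-mean frequency. They found $\nu\simeq1$, $z\simeq1.373$ and Kibble-Zurek (KZ) power laws. Later numerics gave $z\simeq1.388$ [3] and a many-body defect density close to $\tau^{-0.42}$ [4]. Power laws have also been reported for quasiperiodic Ising chains [5].

Reference [2] left open the role of the frequency. In the model without pairing, the scaling is known to depend on its continued fraction [6]. For that model, Yeo and Crowley [7] derived the static law $t\sim r^{\zeta\ln\ln r}$ for almost every frequency from an approximate renormalization group. They conjectured similar behavior in other incommensurate systems.

Here we prove such a law for the paired chain, with its exact constant, and then prove the corresponding law for the driven many-body dynamics. To our knowledge, neither was known for this model. The defect density decays more slowly than every power of $\tau$, but typically faster than the $(\ln\tau)^{-2}$ predicted for random chains [8].

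Several tools come from earlier work. The reduction in Sec. II is a form of the chiral gauge for Harper's operator [9]. Lemma 1 is a shifted, complexified counterpart of estimates for Sudler products by Bettin and Drappeau and by Aistleitner and Borda [10], where the same constant appears. Our proof of it uses Faddeev's quantum dilogarithm [11]. The upper bound on defects adapts the commutator method of adiabatic theory [12]. The main new step is the lower bound, a speed limit for the growth of the ground state's quantum metric.

Section II reduces the model to a nearest-neighbor chain. Section III treats the gap, Sec. IV the ramp, and Sec. V concludes. Two appendices contain the technical estimates.

## II. MODEL HAMILTONIAN

On the infinite chain, consider

$$\hat H=\sum_j V\cos(2\pi\alpha j+\phi)\,c_j^\dagger c_j+\sum_j\big(-Jc_{j+1}^\dagger c_j+\Delta c_{j+1}^\dagger c_j^\dagger+\mathrm{H.c.}\big),\tag{1}$$

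with $J,\Delta>0$ and $\alpha$ irrational. Densities are averaged over $\phi$. Put

$$J_\pm=J\pm\Delta,\qquad v=V/2,\qquad V_c=2J_+,\qquad \delta=\ln(V_c/V).$$

Throughout, $V$ lies in a fixed compact subinterval of $(2|J_-|,\infty)$ with $V_c$ in its interior. Thus $\delta>0$ is the critical phase, $\delta<0$ is the localized phase, and $|J_-|/v\le\varrho$ for a fixed $\varrho<1$. Positive constants $C,c$ may change from line to line.

In the Majorana basis the Bogoliubov-de Gennes (BdG) operator is block off-diagonal, with block

$$M_0=v(U+U^{-1})-J_+T-J_-T^{-1}.$$

Here $U$ multiplies by $e^{i(2\pi\alpha j+\phi)}$ and $(T\psi)_j=\psi_{j-1}$. With $W=UT$ and $\omega=e^{2\pi i\alpha}$,

$$UM_0=(v-J_+W)+U^2(v-J_-\omega W^{-1}),\qquad U^2W=\omega^2WU^2 .$$

Passing from $M_0$ to $UM_0$ is a $V$-independent unitary change of basis.

Let $\beta$ be the fractional part of $2\alpha$, and let $\theta_j=\theta+j\beta$. The same commutation relation holds if $W$ multiplies by $e^{2\pi i\theta_j}$ and $U^2$ is a shift. In both representations the phase-averaged trace per site of $U^{2m}W^l$ is $\delta_{m0}\delta_{l0}$. Hence the spectrum and all densities, including time-dependent ones, can be computed from

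$$H=\begin{pmatrix}0&M^\dagger\\ M&0\end{pmatrix},\qquad (M\psi)_j=A_j\psi_j+B_{j+1}\psi_{j+1},\tag{2}$$

$$A_j=v-J_+e^{2\pi i\theta_j},\qquad B_j=v-J_-\omega e^{-2\pi i\theta_j}.$$

This is a nearest-neighbor chain with two sites per cell and alternating bonds $A_j,B_{j+1}$. The $|B_j|$ are bounded above and below, and $|A_j|\ge c|\delta|$.

Let $\operatorname{tr}$ be the $\theta$-averaged trace per site, with $\operatorname{tr}1=1$. We use the operator norm $\|\cdot\|$ and the norms $\|O\|_1=\operatorname{tr}|O|$ and $\|O\|_2^2=\operatorname{tr}O^\dagger O$.

The ground state is described by $S=\operatorname{sgn}H$. Since the density of states of a nearest-neighbor chain has no atoms, $S^2=1$. If $\mathcal U(t)$ is the BdG propagator, the evolved state is $\rho=\mathcal U S(0)\mathcal U^\dagger$. The number of quasiparticles per lattice site is

$$n_{\rm ex}=\tfrac12\operatorname{tr}[(1+S)(1-\rho)]=\tfrac14\|\rho-S\|_2^2.\tag{3}$$

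## III. ENERGY GAP

Write $\beta=[0;a_1,a_2,\dots]$, with denominators $q_m$, and define

$$\kappa=\frac{\mathrm{Cl}_2(\pi/3)}{\pi}\approx0.3231,\qquad K_m=\kappa\sum_{i\le m}a_i,\qquad r_m=C\Big(m+\sum_{i\le m}a_i\varrho^{\,q_{i-1}}\Big).$$

Here $\mathrm{Cl}_2(x)=\operatorname{Im}\mathrm{Li}_2(e^{ix})$ is Clausen's function.

A formal solution of $M\psi=0$ has $|\psi_j|=e^{\Lambda_j}$, where $\Lambda_{j+1}-\Lambda_j=\ln|A_j/B_{j+1}|$. The gap is controlled by the barriers of this potential. Let $\delta_+=\max(\delta,0)$.

**Lemma 1** (proved in Appendix A). *The following hold uniformly in $\theta$.*

*(i) For $\delta\ne0$, $m\ge1$ and $j\le l$,*

$$|\Lambda_l-\Lambda_j-\delta_+(l-j)|\le K_m+r_m+\Big(4+\frac{l-j}{q_m}\Big)h_m,$$

*where $h_m=-\ln(1-e^{-|\delta|q_m})-\ln(1-\varrho^{\,q_m})$.*

*(ii) If $\delta>0$ is small and $\delta\le2/q_m$, every stretch of $Cq_m$ cells contains $j_-<j_0<j_+$ with*

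$$\Lambda_{j_0}-\Lambda_{j_\pm}\ge K_m-r_m-C\ln(1/\delta).$$

Restricting the formal zero mode to $[j_-,j_+]$ creates errors only at the two ends. So each stretch in (ii) supports a unit vector with

$$\|H\psi\|\le\exp[-K_m+r_m+C\ln(1/\delta)].\tag{4}$$

**Theorem 1.** *Let $\alpha$ be any irrational number and let $\delta>0$ be small. Define $m$ by $q_m\le2/\delta<q_{m+1}$. The gap $E_g=\min|\operatorname{spec}H|$ satisfies*

$$K_m-r_m-C\ln\tfrac1\delta\;\le\;\ln\frac1{E_g}\;\le\;K_{m+1}+r_{m+1}+C\ln\tfrac1\delta .$$

*Proof.* The first inequality is (4). For the second, the inverse of $M$ is triangular, with

$$|(M^{-1})_{jl}|=e^{\Lambda_j-\Lambda_{l+1}}/|B_{l+1}|\qquad(l\ge j).\tag{5}$$

For small $\delta$ we have $h_{m+1}\le1/2$. Lemma 1(i) at level $m+1$ then gives

$$\Lambda_l-\Lambda_j\ge\tfrac12\delta(l-j)-K_{m+1}-r_{m+1}-2 .$$

Summing rows and columns of (5) bounds $\|M^{-1}\|=1/E_g$. ∎

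We use four classical facts [13,14]. The first three hold for almost every $\beta$, and the fourth holds in measure.

- Borel-Bernstein: $a_m\le m^2$ for all large $m$.
- Lévy: $\ln q_m\sim\pi^2m/(12\ln2)$.
- Diamond-Vaaler: $\sum_{i\le m}a_i-\max_{i\le m}a_i\sim m\log_2m$.
- Khinchin: $\sum_{i\le m}a_i\sim m\log_2m$.

**Corollary.** *A bound $E_g\ge c\,\delta^z$ with finite $z$ holds for all small $\delta>0$ if and only if $\sup_m K_m/m<\infty$. Such frequencies have measure zero. Moreover, as $\delta\to0^+$,*

$$\frac{\ln(1/E_g)}{\ln(1/\delta)\,\ln\ln(1/\delta)}\to\frac{12\kappa}{\pi^2}\approx0.393\quad\text{in measure}.$$

*Proof.* If $K_m=O(m)$, use $m=O(\ln q_m)$ in Theorem 1.

Conversely, suppose the bound holds and take $\delta=2/q_m$. Since $r_m=Cm+o(K_m)$, Theorem 1 gives $K_m\le C\ln q_m$. By concavity, $\ln q_m\le m\ln(1+K_m/\kappa m)$. Hence $K_m/m$ is bounded.

The other statements follow from the four facts, which give $r_m=O(m)$ almost surely. ∎

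The golden mean studied in Refs. [2–4] belongs to the exceptional set.

## IV. KIBBLE-ZUREK MECHANISM

Start in the ground state and change $V$ linearly during $0\le t\le\tau$. The endpoints are fixed and lie on opposite sides of $V_c$, in either order. Define the index $n$ and the length $\hat\xi$ by

$$K_n\le\ln\tau<K_{n+1},\qquad\hat\xi=q_n .$$

**Theorem 2.** *For almost every $\alpha$, as $\tau\to\infty$,*

$$\max_{0\le t\le\tau}n_{\rm ex}(t)=\hat\xi^{-1+o(1)}.$$

*For each $\eta>0$ and large $\tau$, one has $n_{\rm ex}\le\hat\xi^{-3}$ until $|\delta|$ first falls to $\hat\xi^{-1+\eta}$. A density $\hat\xi^{-1+o(1)}$ is reached at a point with $\delta=\hat\xi^{-1+o(1)}$.*

Thus $\hat\xi$ is the freeze-out length. The laws of Lévy and Khinchin turn the theorem into

$$\max_t n_{\rm ex}=\exp\Big[-\big(c_*+o(1)\big)\frac{\ln\tau}{\ln\ln\tau}\Big],\qquad c_*=\frac{\pi^2}{12\kappa},\tag{6}$$

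where $o(1)\to0$ in measure. By the Diamond-Vaaler law, the inequality "$\ge$" in (6) holds almost surely. In particular, $\tau^s\max_tn_{\rm ex}\to\infty$ for every $s>0$ and almost every $\alpha$.

### A. Scales and resolvent estimates

Fix $\alpha$ obeying the three almost-sure facts, and fix a small $\eta>0$. Write $K(s)=K_{\lfloor sn\rfloor}$ and $q(s)=q_{\lfloor sn\rfloor}$. For fixed $0<s<s'$,

$$q(s)=\hat\xi^{\,s+o(1)},\qquad K(s')-K(s)\ge c\,n\ln n,\qquad \ln\hat\xi=O(n).\tag{7}$$

The middle inequality holds because the running maximum of the $a_i$ does not decrease. It says that energy scales at different powers of $\hat\xi$ are separated by more than any power of $\hat\xi$.

We write $x\preceq y$ for $x\le(\ln\tau)^Cy$. Since $cn\le\ln\tau\le Cn^3$, such factors are $\hat\xi^{o(1)}$.

A dot denotes $\partial_\delta$. A prime denotes $O'=i[X,O]$, where $X$ is the site index of the chain (2).

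We say that $O$ has *range* $R\le\tau$ if $|O_{jl}|\le\exp[(\ln\tau)^C-|j-l|/R]$. Truncate such an operator at distance $R(\ln\tau)^{C+1}$ and apply Bernstein's inequality to $k\mapsto e^{ikX}Oe^{-ikX}$. This gives

$$\|O'\|\preceq R\|O\|+\tau^{-1},\tag{8}$$

and the same for $\|\cdot\|_2$. Products and derivatives of such operators have range $CR$.

Set $\ell=q(1+\eta)$, $E_1=\tau^{-1}\hat\xi^{-20}$ and $y_0=e^{-(\ln\tau)^4}$.

**Lemma 2** (proved in Appendix B). *Let $G=(H-iy)^{-1}$ with $y_0\le|y|\le1$.*

*(a) For all $\delta\ne0$, $\|G'\|_1\le C/|y|$ and $\|\dot G\|_1\le C\ln(2+1/|\delta|)/|y|$.*

*(b) If $\delta\ge\hat\xi^{-2}$, then $G$ has range $C/\delta$. If also $\delta\le1/\ell$ and $|y|\ge E_1$, it has range $C\ell$.*

*(c) If $|\delta|\ge\hat\xi^{-2}$, then $\|\dot G\|\preceq1/|\delta y|$ and $\|\ddot G\|\preceq1/|\delta^2y|$.*

*(d) At $\delta=1/q(1+4\eta)$, $\|S'\|_2^2\ge\hat\xi^{1+2\eta-o(1)}$.*

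For $|y|\ge1$, all derivatives of $G$ are $O(y^{-2})$. The bounds therefore integrate to bounds on the smoothed sign

$$S_E=\frac2\pi\arctan\frac HE=\frac1\pi\int_{|y|>E}G\,dy ,$$

where the integral is a principal value at infinity.

### B. Upper bound on the defect density

Put $\delta_0=1/q(1-2\eta)$ and $E=\hat\xi^{12}/\tau$. We first show that the evolution is adiabatic for $|\delta|\ge\delta_0$, including on the gapless localized side.

*Few states lie at low energy.* Apply Lemma 1(i) at level $\lfloor(1-\eta)n\rfloor$. It gives

$$\Lambda_j-\Lambda_l\le D:=K(1-\eta)+O(n)\qquad\text{for }0\le l-j\le\hat\xi^{12}.$$

Remove one $B$ bond every $\hat\xi^{12}$ cells. By (5), the pieces have no energy below $E_0=c\hat\xi^{-12}e^{-D}$. So at most a fraction $C\hat\xi^{-12}$ of the states of $H$ has energy in $[-E_0,E_0]$.

By (7), $E/E_0\le\hat\xi^{-6}$. With $Q=1-S_E^2$, it follows that

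$$\|S-S_E\|_2+\|Q\|_2\le C\hat\xi^{-6}.$$

Lemma 2(c) gives $\|\dot S_E\|\preceq\hat\xi$ and $\|\ddot Q\|\preceq\hat\xi^2$. Taylor's formula with step $\hat\xi^{-4}$ then gives $\|\dot Q\|_2\preceq\hat\xi^{-2}$.

*Integration by parts.* Define

$$Y=-\frac1{4\pi}\int_{|y|>E}G\,[S_E,\dot S_E]\,G\,dy .$$

Use $[H,GOG]=OG-GO$ and $S_E\dot S_E+\dot S_ES_E=-\dot Q$. These give

$$[H,Y]=\tfrac14[S_E,[S_E,\dot S_E]]=\dot S_E-\tfrac14\big(Q\dot S_E+3\dot S_EQ-2\dot QS_E\big).$$

The last bracket is $\preceq\hat\xi^{-2}$ in $\|\cdot\|_2$. Also $\|Y\|+\|\dot Y\|\preceq\hat\xi^2/E$.

Substitute this identity into $\frac{d}{dt}\,\mathcal U^\dagger S_E\,\mathcal U=\frac{d\delta}{dt}\,\mathcal U^\dagger\dot S_E\,\mathcal U$ and integrate the commutator by parts. On each side of the window $|\delta|<\delta_0$, the change of $\mathcal U^\dagger S_E\,\mathcal U$ in $\|\cdot\|_2$ is

$$\preceq\frac{\hat\xi^2}{\tau E}+\hat\xi^{-2}\preceq\hat\xi^{-2}.$$

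*The window.* Inside the window, Lemma 2(a) bounds the change of the same operator in $\|\cdot\|_1$ by

$$\int_{-\delta_0}^{\delta_0}\|\dot S_E\|_1\,d\delta\preceq\delta_0 .$$

Its squared $\|\cdot\|_2$ norm is at most twice this.

Finally, $S$ is a Hermitian involution closest to $S_E$ in $\|\cdot\|_2$. Hence $\|\rho-S\|_2\le2\|\rho-S_E\|_2$. By (3), $n_{\rm ex}\preceq\hat\xi^{-4}$ before the window, and at all times

$$n_{\rm ex}\preceq\delta_0=\hat\xi^{-1+2\eta+o(1)}.\tag{9}$$

### C. Lower bound on the defect density

Consider the part of the ramp with $\delta_2\le\delta\le\delta_1$, where $\delta_1=1/\ell$ and $\delta_2=1/q(1+4\eta)$. Here the quantum metric $\|S'\|_2^2$ changes strongly. We show that the change occurs in modes too slow to follow it.

*Bounds on $S$.* In this interval Theorem 1 gives $E_g\ge e^{-C(\ln\tau)^3}$. The region $|y|<y_0$ is therefore negligible in $S=\pi^{-1}\int G\,dy$ and in the derivatives below. Combining Lemma 2, Eq. (8) and $\|O\|_2^2\le\|O\|\,\|O\|_1$ gives

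$$\|S'\|_2+\|\dot S\|_2\preceq\delta^{-1/2},\quad \|S''\|_2\preceq\delta^{-3/2},\quad\|\dot S''\|_2\preceq\delta^{-5/2},\quad\|S''\|\preceq\delta^{-2}.\tag{10}$$

We have $\partial_\delta\|S'\|_2^2=-2\operatorname{tr}\dot SS''$. By (10), $\|S'\|_2^2\preceq\ell=\hat\xi^{1+\eta+o(1)}$ at $\delta_1$. Comparing with Lemma 2(d),

$$\Big|\int_{\delta_2}^{\delta_1}\operatorname{tr}(\dot SS'')\,d\delta\Big|\ge\hat\xi^{1+2\eta-o(1)}.\tag{11}$$

*Restriction to slow modes.* Put $E_2=\tau^{-1}\hat\xi^{-10}$ and

$$F=\frac{E_2^2}{H^2+E_2^2}=E_2\operatorname{Im}(H-iE_2)^{-1}.$$

Both $F$ and $S_{E_1}$ involve only $|y|\ge E_1$. Lemma 2 and (8) therefore give

$$\|F'\|\preceq\ell,\qquad\|F''\|_2+\|S_{E_1}''\|_2\preceq\ell^{3/2},\qquad\|\dot F\|\preceq1/\delta .$$

For the remainder $L=S-S_{E_1}=\pi^{-1}\int_{|y|<E_1}G\,dy$, write

$$(1-F)L''=[(1-F)L]''+2F'L'+F''L .$$

The operator $(1-F)G$ has norm at most $1/E_2$ and range $C/\delta$. So the first term is $\preceq\delta^{-2}E_1/E_2\le1$. In $\|\cdot\|_2$, the other two are $\preceq\ell\delta^{-1/2}$.

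Hence the operator $O=FS''F$ satisfies $\|S''-O\|_2\preceq\ell\delta^{-1/2}$. Replacing $S''$ by $O$ changes the integral in (11) by $\preceq\int\ell\,d\delta/\delta\preceq\ell$. Thus (11) also holds with $O$ in place of $S''$.

*Speed limit.* From (10),

$$\|O\|_2\preceq\delta^{-3/2},\qquad\|\dot O\|_2\preceq\delta^{-5/2},\qquad\|[H,O]\|\le E_2\|S''\|\preceq E_2\delta^{-2}.$$

The Schrödinger equation gives the exact identity

$$\operatorname{tr}(\dot SO)=\partial_\delta\operatorname{tr}[(S-\rho)O]-\operatorname{tr}[(S-\rho)\dot O]+i\frac{dt}{d\delta}\operatorname{tr}(\rho[H,O]).$$

Let $d$ be the maximum of $\|S-\rho\|_2$ on $[\delta_2,\delta_1]$. Integrating the identity and using (11),

$$\hat\xi^{1+2\eta-o(1)}\preceq d\,\delta_2^{-3/2}+\tau E_2\,\delta_2^{-2}.$$

The last term tends to zero, so $d\ge\hat\xi^{-1/2-4\eta-o(1)}$. At some point of the interval, therefore,

$$n_{\rm ex}\ge\hat\xi^{-1-8\eta-o(1)}.\tag{12}$$

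Since $\eta$ is arbitrary, (9) and (12) prove Theorem 2. ∎

## V. CONCLUSION

The KZ power law of the $p$-wave AAH chain is a property of exceptional frequencies. A finite dynamical exponent requires the partial quotients of $2\alpha$ to have bounded averages. For almost every frequency, the freeze-out length is instead the denominator at which $\kappa\sum a_i$ reaches $\ln\tau$. The peak defect density then follows (6), with a constant independent of $J$ and $\Delta$.

Three limits should be stated. The upper bound holds at every time, including the end of the ramp, but the lower bound concerns the peak density; we have not proved it for the final density. Theorem 2 does not cover the exceptional frequencies, and Theorem 1 does not determine their exponents. Finally, the effective exponent grows only like $\ln\ln(1/\delta)$, so data over a limited range may still resemble a power law.

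## APPENDIX A: PROOF OF LEMMA 1

Let $f(x)=\ln(1-e^{2\pi ix})$ for $\operatorname{Im}x>0$. From (2),

$$\Lambda_{j+1}-\Lambda_j=\delta_++\operatorname{Re}f(\theta_j+i|\delta|/2\pi)-\operatorname{Re}f(\theta_j+\gamma),\tag{A1}$$

where $\gamma$ is independent of $j$ and $e^{-2\pi\operatorname{Im}\gamma}=|J_-|/v\le\varrho$. The last term is absent if $J_-=0$.

**The quantum dilogarithm.** For $0<\operatorname{Re}x<1+\beta$, set

$$\Phi_\beta(x)=\int_{\mathbb R+i\pi}\frac{e^{xs}}{(e^s-1)(e^{\beta s}-1)}\frac{ds}s .$$

For $\operatorname{Im}x>0$, closing the contour upward gives

$$\Phi_\beta(x)-\Phi_\beta(x+\beta)=f(x),\qquad\Phi_\beta(x)-\Phi_\beta(x+1)=f(x/\beta).\tag{A2}$$

These relations continue $\Phi_\beta$ to the upper half-plane.

Put $w=x-\beta/2$ with $0\le\operatorname{Re}w\le1$ and $\operatorname{Im}w>0$. On the contour,

$$\Big|\frac{e^{ws}}{e^s-1}\Big|\le1,\qquad\Big|\frac1{2\sinh(\beta s/2)}-\frac1{\beta s}\Big|\le C\min\big(|\beta s|,|\beta s|^{-1}\big).$$

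Replacing $1/[2\sinh(\beta s/2)]$ by $1/\beta s$ thus costs $O(1)$, uniformly in $0<\beta<1$. Summing residues gives

$$\operatorname{Re}\Phi_\beta(x)=\frac{\operatorname{Im}\mathrm{Li}_2(e^{2\pi iw})}{2\pi\beta}+O(1).\tag{A3}$$

By the maximum principle, the main term lies between $\pm\kappa/2\beta$. These values are approached at $w=1/6$ and $w=5/6$.

**The recursion.** Let $\beta_0=\beta$ and $1/\beta_i=a_{i+1}+\beta_{i+1}$. Then $P_m=(\beta_0\cdots\beta_{m-1})^{-1}$ lies in $[q_m,2q_m]$. Write $\Phi_i=\Phi_{\beta_i}$, and let $\Omega_i$ be the strip $0\le\operatorname{Re}x-\beta_i/2<1$.

For integer $k$, put $\Sigma_i(x,k)=\Phi_i(x)-\Phi_i(x+k\beta_i)$. By (A2), this is a signed sum of $|k|$ values of $f$ along the rotation by $\beta_i$.

Given $x_i\in\Omega_i$ and $k_i$, choose the integer $k_{i+1}$ so that

$$\tilde x_i=x_i+k_i\beta_i+k_{i+1}\in\Omega_i .$$

Choose $x_{i+1}\in\Omega_{i+1}$ congruent to $x_i/\beta_i$ modulo 1. The second relation in (A2) gives

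$$\Sigma_i(x_i,k_i)=\Phi_i(x_i)-\Phi_i(\tilde x_i)-\Sigma_{i+1}(x_{i+1},k_{i+1}).$$

Iterating,

$$\Sigma_0(x_0,k_0)=\sum_{i<m}(-1)^i[\Phi_i(x_i)-\Phi_i(\tilde x_i)]+(-1)^m\Sigma_m(x_m,k_m).\tag{A4}$$

Here $\operatorname{Im}x_i=P_i\operatorname{Im}x_0$. Since $|k_i\beta_i+k_{i+1}|<1$ and $\beta_i\beta_{i+1}<1/2$,

$$|k_m-(-1)^mk_0/P_m|<4.\tag{A5}$$

**Part (i).** Apply (A4) to both sums arising from (A1). By (A3), the brackets contribute at most $K_m+Cm$ to the real part of the first sum. For the second sum, $|\mathrm{Li}_2(u)|\le2|u|$ bounds them by $r_m$. By (A5), the two remainders together are at most $(4+|k_0|/q_m)h_m$.

**Part (ii).** We run the recursion backward. The preimages in $\Omega_i$ of a point of $\Omega_{i+1}$ form a grid of spacing $\beta_i$. One of them therefore has $\operatorname{Re}w$ within $\beta_i$ of $1/6$, and one within $\beta_i$ of $5/6$.

The function $\mathrm{Li}_2(e^{2\pi iw})$ is bounded, and it is Lipschitz near these two points. Also $\operatorname{Im}w/\beta_i=\delta P_{i+1}/2\pi\le1$ for $i<m$. So at each level we can make $\operatorname{Re}\Phi_i$ equal to either of $\pm\kappa/2\beta_i$, up to $O(1)$.

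Take any cell and its image $x_m$ at level $m$. Descend from $x_m$, making $(-1)^i\operatorname{Re}\Phi_i$ minimal at each step; this defines $j_0$. Descend from $x_m\pm5\beta_m$, making it maximal at each step; this defines two more points.

Preimages of points on one orbit again lie on one orbit, so all three points are cells of the chain. By (A5), $j_0$ is within $4P_m$ of the starting cell. The other two cells lie on opposite sides of $j_0$, within $9P_m$ of it. Call them $j_\pm$.

In (A4), taken from $j_\pm$ to $j_0$, the brackets now add up to at least $K_m-Cm$. The five remaining terms are $O(\ln(1/\delta))$. The term $\delta k_0$ is $O(1)$, and the second sum from (A1) is $O(r_m)$. ∎

## APPENDIX B: PROOF OF LEMMA 2

Take $y>0$. Let $b_j$ be the modulus of the bond between sites $j$ and $j+1$ of the chain (2). Let $g_j$ be the modulus of the boundary Green function of the half-chain starting at $j$. The Schur complement formula gives

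$$g_j=\frac1{y+b_j^2g_{j+1}},\qquad|G_{jj}|\le g_j\le\frac1y,\qquad|G_{jl}|=|G_{lj}|=|G_{jj}|\prod_{i=j}^{l-1}b_ig_{i+1}\quad(l>j).\tag{B1}$$

Define $F_y=y^2/(H^2+y^2)$ and $p_j=(F_y)_{jj}=y|G_{jj}|$.

If an interval supports a unit vector with $\|H\psi\|\le y$, Jensen's inequality gives $\langle\psi|F_y|\psi\rangle\ge1/2$. Therefore

$$\sum_{j\in\text{interval}}p_j\ge\tfrac12.\tag{B2}$$

**Part (a).** Let $\tilde g_j$ be the analog of $g_j$ for the half-chain ending at $j$, and put $u=b_j^2\tilde g_jg_{j+1}$. Then

$$b_j^2|G_{jj}G_{j+1,j+1}|=\frac{u}{(1+u)^2}\le\frac14 .$$

Also $\|G|j\rangle\|^2=|G_{jj}|/y$. So the rank-one operator $b_jG|j\rangle\langle j+1|G$ has norm at most $1/2y$.

Consequently, if the bonds change at logarithmic rates $c_j$, the derivative of $G$ has $\|\cdot\|_1$ at most the mean of $|c_j|/y$. For the prime, $|c_j|=1$. For the dot, $|c_j|\le C/b_j$, whose mean is at most $C\ln(2+1/|\delta|)$.

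**Part (b).** In the product in (B1), pair consecutive factors using $g_{i+1}g_{i+2}\le b_{i+1}^{-2}$, starting at a $B$ bond. At most two factors remain unpaired, so

$$|G_{jl}|\le Cy^{-3}e^{-(\Lambda_{\lfloor l/2\rfloor}-\Lambda_{\lfloor j/2\rfloor})}$$

up to a shift of the endpoints by one cell, which costs a factor $C/\delta$. Lemma 1(i) at level $3n$ bounds the potential difference below by $c\delta(l-j)-(\ln\tau)^C$. This gives range $C/\delta$.

For the second claim, note that $b_i^2g_ig_{i+1}=1-yg_i\le1-p_i$. Hence

$$|G_{jl}|^2=|G_{jj}|^2\,\frac{g_l}{g_j}\prod_{i=j}^{l-1}(1-yg_i)\le y^{-2}\exp\Big(-\sum_{i=j}^{l-1}p_i\Big).$$

By (4) at level $\lfloor(1+\eta)n\rfloor$ and (7), every stretch of length $C\ell$ supports a unit vector with $\|H\psi\|\le E_1$. Now (B2) gives range $C\ell$.

**Part (c).** The $\theta$-average of $\dot A_j/A_j-\dot B_{j+1}/B_{j+1}$ is $\sigma=1$ for $\delta>0$ and $\sigma=0$ for $\delta<0$. Its $k$th Fourier coefficient is $O(e^{-|k\delta|}+\varrho^{|k|})$. Solve

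$$\zeta_{j+1}-\zeta_j=\dot B_{j+1}/B_{j+1}-\dot A_j/A_j+\sigma$$

by Fourier series in $\theta$. The bound $a_m\le m^2$ implies

$$\sum_{k=1}^N|\sin\pi k\beta|^{-1}\le CN(\ln 2N)^C .$$

Hence $|\zeta_j|\preceq1/|\delta|$ and $|\dot\zeta_j|\preceq\delta^{-2}$.

Let $Z$ be diagonal, equal to $\zeta_j$ on the first site of cell $j$ and to the complex conjugate of $\dot B_{j+1}/B_{j+1}-\zeta_{j+1}$ on the second. Then

$$\dot H=Z^\dagger H+HZ+\sigma H_A ,$$

where $H_A$ contains only the $A$ bonds.

Let $\Gamma=\pm1$ on the first and second sites of each cell. Then $H_A=\frac12(H-\Gamma[X,H])$. Absorb the constant $\sigma/4$ into $Z$. Using $HG=1+iyG$ and $G\Gamma=-\Gamma G^\dagger$,

$$\dot G=-GZ^\dagger(1+iyG)-(1+iyG)ZG+\tfrac\sigma2\,\Gamma(1-2iyG^\dagger)[X,G].$$

The last term occurs only for $\delta>0$, where (b) and (8) give $\|G'\|\preceq1/(\delta y)$. This proves the bound on $\dot G$. Differentiating the identity once more and applying (8) to $\dot G$ proves the bound on $\ddot G$.

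**Part (d).** Put $N_3=q(1+3\eta)$, $N_4=q(1+4\eta)$ and $\delta=1/N_4$. Choose $y=e^{-K(1+4\eta)+Cn}$. By (4) and (B2),

$$\operatorname{tr}F_y\ge c/N_4 .$$

Let $l-j=2k+1\le N_3$. Iterating $g_j\le(y+b_{j+1}^2g_{j+2})/b_j^2$, and then using $yg_l\le1$ and $g_{l-1}g_l\le b_{l-1}^{-2}$, gives

$$g_jg_l\le\sum_{i=0}^k\frac1{b_{j+2i}^2}\prod_{s<i}\frac{b_{j+2s+1}^2}{b_{j+2s}^2}\le e^{2K(1+3\eta)+O(n)} .$$

The last step uses $b_i\ge c\delta$ and Lemma 1(i) at level $\lfloor(1+3\eta)n\rfloor$. By (7), it follows that $p_jp_l\le y^2g_jg_l\le e^{-cn\ln n}$.

Now write $\operatorname{tr}F_y=\operatorname{tr}(S\cdot SF_y)$ as the average over $j$ of $\sum_lS_{jl}(SF_y)_{lj}$. Only odd $l-j$ contribute, because $S$ anticommutes with $\Gamma$. Also $|(SF_y)_{lj}|\le\sqrt{p_jp_l}$. So the terms with $|l-j|\le N_3$ add up to $o(1/N_4)$.

By Cauchy-Schwarz and $F_y^2\le F_y$, the remaining terms add up to at most $N_3^{-1}\|S'\|_2(\operatorname{tr}F_y)^{1/2}$. Therefore

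$$\|S'\|_2^2\ge c\,N_3^2/N_4=\hat\xi^{1+2\eta+o(1)}.\qquad∎$$
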